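# Optimal spin exchange of N atoms with delayed choice of the permutation

Claude

*Autonomous unpublished manuscript*

**Abstract**

In the quantum Cheshire cat effect, weak measurements find a particle on one path and its spin on another. Two particles can exchange one spin component in this way, and the exchange can be amplified, or switched off by a delayed choice. Here we consider $N$ atoms of arbitrary spin and determine how often such an exchange can succeed. We construct a single pre-selected state for which the permutation of the spins can be chosen from any given family after the weak measurement. The success probability is at least $(1+g\sqrt d)^{-2}$, where $g$ is the amplification factor and $d$ is the dimension of the span of the allowed permutation matrices. We then extend the exchange to all components of an unknown, possibly entangled, spin state. The only change is that $g$ is replaced by $2g(1-D^{-2})$, where $D$ is the dimension of one spin. We prove that these probabilities are optimal among all pre- and post-selections in several cases, including a fixed exchange ($d=1$) and a free choice among all permutations that move every spin ($d=(N-1)(N-2)$). A fixed exchange therefore costs the same for any number of atoms, and a delayed choice among all $N!$ permutations succeeds with optimal probability of order $N^{-2}$. Finally, we give exact coincidence rates under imaginary time evolution (ITE), from which the weak values follow without a linear fit.

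Keywords: weak value, quantum Cheshire cat, delayed choice, post-selection probability

**PACS:** 03.65.Ta, 03.67.–a

## 1. Introduction

The quantum Cheshire cat [1] is a pre- and post-selected ensemble in which the weak values [2] of position and of spin are non-zero on different paths. It has been observed with neutrons [3] and photons [4], and its interpretation is still debated [5]. The weak values can be read from a weakly coupled pointer [4], or from the change in the counting rate caused by a weak filter, which is the ITE method [6]. In both cases only the runs that pass the post-selection contribute, so the success probability limits the experiment.

For a single particle, the effect has been extended in several directions. Guryanova, Brunner and Popescu used an ancilla to remove all polarization components from the path of a photon prepared in a fixed state [7]. The separated property can be amplified [8], and its path can be decided by a delayed choice [9,10]. For two particles, Das and Pati proposed an exchange of polarizations [11], which Liu et al. realized [6]. Zhou, Kwek and Chen separated $N$ entangled photons from their polarizations with probability $1/[2(N+1)]$ [12]. The closest work to ours is that of Pan, Tan, Gao, Yao and Wang [13]. They exchange the $z$ components of two spin-1/2 atoms with gain $g=\tan\alpha$ and add a delayed choice between exchange and no exchange. Their states succeed with probability $1/[2(1+g^2)]$.

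These exchange schemes use a known spin state and a single pattern of exchange, and they do not establish the best possible success probability. The trade-off between a weak value and the success probability has been studied for one observable at a time [14,15]. An exchange prescribes many weak values at once, and a delayed choice requires one preparation to serve many such prescriptions. In this paper we solve this problem for $N$ atoms, with both known and unknown spin states. The constructions use the ancilla idea of Ref. [7], linear combinations of unitaries [16], and the Kiefer–Wolfowitz theorem on optimal designs [17].

Section 2 defines the exchange, states the main result and constructs the pre- and post-selections. Section 3 proves their optimality. Section 4 treats the extraction of the weak values by ITE, and Section 5 concludes.

## 2. Theoretical framework

Let $\rho$ be the pre-selected state, including any ancillas, and let $0\le E\le 1$ be the measurement operator of a successful post-selection. The success probability and the weak value of an observable $O$ are

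$$p=\operatorname{tr}(E\rho),\qquad \langle O\rangle_w=\frac{\operatorname{tr}(EO\rho)}{p}. \tag{1}$$

For pure states these reduce to $|\langle f|i\rangle|^2$ and $\langle f|O|i\rangle/\langle f|i\rangle$.

We consider $N\ge2$ atoms of spin $j$, with $D=2j+1\ge2$, and $N$ paths. The operator $\Pi^k_x$ projects atom $k$ onto path $x$. For a permutation $\pi$, we want atom $k$ to be found on path $k$ and its spin on path $\pi(k)$, with gain $g>0$. We study two versions of this task.

**Polarized exchange.** Fix signs $\epsilon_k=\pm1$ and put $Z_k=\epsilon_kS^k_z/j$. We require, for all $k$ and $x$,

$$\langle\Pi^k_x\rangle_w=\delta_{xk},\qquad \langle\Pi^k_xZ_k\rangle_w=g\,\delta_{x,\pi(k)}. \tag{2}$$

The exchange of Ref. [13] is the case $N=2$, $j=1/2$, $\epsilon_1=-\epsilon_2=1$, where paths 1 and 2 are the lower path $\mathrm d$ and the upper path $\mathrm u$.

**Complete exchange.** The spins now arrive in an unknown joint state $\sigma$. The pre-selection is a quantum channel $\mathcal V$ from the spins to the atoms and ancillas. The post-selection is a completely positive, trace non-increasing map $\mathcal K_\pi$ back to the spins. We require a constant $p_\pi>0$ such that

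$$\mathcal K_\pi\big(\Pi^k_x\,\mathcal V(\sigma)\big)=p_\pi\,\delta_{xk}\,\sigma,\qquad \mathcal K_\pi\big(\Pi^k_xA_k\,\mathcal V(\sigma)\big)=p_\pi\, g\,\delta_{x,\pi(k)}\,A_k\sigma \tag{3}$$

for every $\sigma$ and every traceless operator $A_k$ on spin $k$.

Summing the first condition over $x$ shows that, without probes, the spin state is returned intact with probability $p_\pi$. With weak probes, Eq. (3) says that to first order

$$\sum_{k,x}\Pi^k_x\big(\phi_{kx}+\mathbf B_{kx}\cdot\mathbf S^k\big)\quad\text{acts as}\quad\sum_k\big(\phi_{kk}+g\,\mathbf B_{k,\pi(k)}\cdot\mathbf S^k\big). \tag{4}$$

Thus atom $k$ responds only to the scalar potential on path $k$, while its spin responds only to the field on path $\pi(k)$. This holds for every field direction and every input state.

**Delayed choice.** Let $\mathcal F$ be a non-empty family of permutations. A scheme for $\mathcal F$ consists of one pre-selection, independent of $\pi$, and one post-selection for each $\pi\in\mathcal F$. The permutation can then be chosen after the probes have acted. We write $p^*(\mathcal F)$ for the supremum of $\min_{\pi\in\mathcal F}p_\pi$ over all schemes. Ancillas, mixed states, generalized measurements and shared paths are all allowed.

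Let $T_\pi$ be the matrix with entries $\delta_{x,\pi(k)}$, and let $d$ be the dimension of the real span of $\{T_\pi:\pi\in\mathcal F\}$. A *derangement* is a permutation without fixed points, and a *pairing* is a derangement made of transpositions. Put

$$\gamma=\begin{cases}g&\text{for polarized exchange},\\ 2g(1-D^{-2})&\text{for complete exchange}.\end{cases} \tag{5}$$

**Theorem.** *For both tasks and every family $\mathcal F$,*

$$p^*(\mathcal F)\ \ge\ \frac{1}{(1+\gamma\sqrt d)^2}. \tag{6}$$

*Equality holds for the following families:*

- *(a) one permutation other than the identity, with $d=1$;*
- *(b) $m\ge2$ derangements, no two of which agree on any atom, with $d=m$;*
- *(c) all pairings, for even $N\ge4$, with $d=(N-1)(N-2)/2$;*
- *(d) all derangements, for $N\ge3$, with $d=(N-1)(N-2)$.*

*For the family $S_N$ of all permutations and $N\ge 3$,*

$$1+\gamma\sqrt{(N-1)(N-2)}\ \le\ p^*(S_N)^{-1/2}\ \le\ 1+\gamma\sqrt{(N-1)^2+1}. \tag{7}$$

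We prove Eq. (6) in this section and the remaining statements in Section 3.

**Path amplitudes.** Give real matrices the inner product $(A,B)=\sum_{kx}A_{kx}B_{kx}$. For a probability distribution $\mu$ on $\mathcal F$, define the operator $G=\sum_\tau\mu_\tau T_\tau(T_\tau,\cdot)$ on the span of the $T_\tau$. Choose $\mu$ to maximize $\det G$. The maximum is positive, because the uniform distribution gives an invertible $G$. Put $L(\pi,\tau)=(T_\pi,G^{-1}T_\tau)$. Then, for every $\pi\in\mathcal F$,

$$\sum_\tau\mu_\tau L(\pi,\tau)\,\delta_{x,\tau(k)}=\delta_{x,\pi(k)},\qquad \sum_\tau\mu_\tau L(\pi,\tau)^2=L(\pi,\pi)\le d. \tag{8}$$

The two equalities follow from $GG^{-1}=1$. The inequality is the Kiefer–Wolfowitz bound [17]. To obtain it, replace $\mu$ by $(1-s)\mu+s\delta_\pi$. The derivative of $\log\det G$ at $s=0$ is $L(\pi,\pi)-d$, and it cannot be positive at a maximum. By Carathéodory's theorem, the same $G$ is obtained with at most $d(d+1)/2+1$ non-zero weights.

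Let $|h\rangle$ be the path state with each atom $k$ on path $k$. Let $|\tau\rangle$ be the path state with each atom $k$ on path $\tau(k)$. If $\mathcal F$ contains the identity, we attach an ancilla qubit equal to 0 in $|h\rangle$ and 1 in every $|\tau\rangle$, so that these states are always orthonormal. Each of them has exactly one atom per path. Define $a,b>0$ by

$$a^2=\frac1{1+\gamma\sqrt d},\qquad b^2=1-a^2,\qquad\text{so that}\qquad \frac1{a^2}+\frac{\gamma^2d}{b^2}=(1+\gamma\sqrt d)^2. \tag{9}$$

**States for polarized exchange.** Let $|{\Uparrow}\rangle$ and $|{\Downarrow}\rangle$ be the spin states with all $Z_k=1$ and all $Z_k=-1$. The states $|\chi_\pm\rangle=(|{\Uparrow}\rangle\pm|{\Downarrow}\rangle)/\sqrt2$ satisfy $Z_k|\chi_\pm\rangle=|\chi_\mp\rangle$ for every $k$. We pre-select

$$|i\rangle=\Big(a|h\rangle+b\sum_\tau\sqrt{\mu_\tau}\,|\tau\rangle\Big)|\chi_-\rangle, \tag{10}$$

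and post-select the normalized version of

$$|F_\pi\rangle=\frac1a|h\rangle|\chi_-\rangle+\frac gb\sum_\tau\sqrt{\mu_\tau}\,L(\pi,\tau)\,|\tau\rangle|\chi_+\rangle. \tag{11}$$

Only the first term of Eq. (11) overlaps $|i\rangle$ and $\Pi^k_x|i\rangle$, and only the second overlaps $\Pi^k_xZ_k|i\rangle$. Equation (8) therefore gives

$$\langle F_\pi|i\rangle=1,\qquad\langle F_\pi|\Pi^k_x|i\rangle=\delta_{xk},\qquad\langle F_\pi|\Pi^k_xZ_k|i\rangle=g\,\delta_{x,\pi(k)}. \tag{12}$$

These are the conditions (2). Moreover $1/p_\pi=\|F_\pi\|^2=a^{-2}+g^2L(\pi,\pi)/b^2\le(1+g\sqrt d)^2$, which proves Eq. (6) for this task.

For two spin-1/2 atoms and $g=\tan^2\theta$, the states are

$$\begin{aligned}|i\rangle&=\tfrac1{\sqrt2}(|{\uparrow_1\downarrow_2}\rangle-|{\downarrow_1\uparrow_2}\rangle)(\cos\theta\,|\mathrm d_1\mathrm u_2\rangle+\sin\theta\,|\mathrm u_1\mathrm d_2\rangle),\\ |f\rangle&=\tfrac{\cos\theta}{\sqrt2}(|{\uparrow_1\downarrow_2}\rangle-|{\downarrow_1\uparrow_2}\rangle)|\mathrm d_1\mathrm u_2\rangle+\tfrac{\sin\theta}{\sqrt2}(|{\uparrow_1\downarrow_2}\rangle+|{\downarrow_1\uparrow_2}\rangle)|\mathrm u_1\mathrm d_2\rangle.\end{aligned} \tag{13}$$

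They give the same weak values as Ref. [13], with probability $\cos^4\theta=(1+g)^{-2}$. The improvement factor $2(1+g^2)/(1+g)^2$ exceeds 1 for every $g\neq1$ and tends to 2 at large gain. Table 1 collects the comparisons.

**Table 1.** Success probabilities for a fixed polarized exchange. The earlier values are calculated from the states given in the cited papers. In Refs. [11,12] each photon has its own two arms, which we label $k$ and $\pi(k)$.

| Scheme | Particles | Gain | Earlier value | Optimum |
|---|---|---|---|---|
| Ref. [11] | 2 | 1 | $1/16$ | $1/4$ |
| Ref. [12] | $N$ | 1 | $1/[2(N+1)]$ | $1/4$ |
| Ref. [13] | 2 | $g$ | $1/[2(1+g^2)]$ | $1/(1+g)^2$ |

The no-exchange option of Ref. [13] remains available. Post-selecting $|h\rangle|{\Uparrow}\rangle$ gives $\langle\Pi^k_x\rangle_w=\langle\Pi^k_xZ_k\rangle_w=\delta_{xk}$, with probability $1/[2(1+g\sqrt d)]$. When $g\sqrt d\ge1$ this is at least $(1+g\sqrt d)^{-2}$, so adding this option to the families (a)–(d) leaves the optimum unchanged.

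**Operations for complete exchange.** Let $W_0=1,W_1,\dots,W_{D^2-1}$ be the Weyl unitaries on one spin, which are the Pauli matrices when $D=2$. They satisfy $D^{-2}\sum_rW_r^\dagger AW_r=\operatorname{tr}A/D$. Put $c_r=\delta_{r0}-D^{-2}$. Then

$$\sum_rc_rW_r^\dagger AW_r=A-\frac{\operatorname{tr}A}D,\qquad \kappa:=\sum_r|c_r|=2(1-D^{-2}),\qquad\gamma=g\kappa. \tag{14}$$

We apply the same unitary to all the spins, $U_r=W_r^{\otimes N}$, and record $r$ in an ancilla of dimension $D^2$. With $p=(1+\gamma\sqrt d)^{-2}$, define

$$V=\sum_r\Big(\frac aD|h\rangle+b\sum_\tau\sqrt{\frac{\mu_\tau|c_r|}\kappa}\,|\tau\rangle\Big)|r\rangle\otimes U_r, \tag{15}$$

$$K_\pi=\sqrt p\sum_r\Big(\frac{1}{aD}\langle h|+\frac\gamma b\operatorname{sgn}(c_r)\sum_\tau\sqrt{\frac{\mu_\tau|c_r|}\kappa}\,L(\pi,\tau)\langle\tau|\Big)\langle r|\otimes U_r^\dagger. \tag{16}$$

We have $V^\dagger V=a^2+b^2=1$. By Eqs. (8) and (9), $K_\pi K_\pi^\dagger=p\,[a^{-2}+\gamma^2L(\pi,\pi)/b^2]\le1$. Hence $\mathcal V=V(\cdot)V^\dagger$ is a channel and $\mathcal K_\pi=K_\pi(\cdot)K_\pi^\dagger$ is a valid post-selection. For any operator $A$ on spin $k$, Eqs. (8) and (14) give

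$$\begin{aligned}K_\pi\Pi^k_xA_kV&=\sqrt p\sum_r\Big(\frac{\delta_{xk}}{D^2}+g\,c_r\,\delta_{x,\pi(k)}\Big)(W_r^\dagger AW_r)_k\\&=\sqrt p\,\Big[\delta_{xk}\frac{\operatorname{tr}A}D+g\,\delta_{x,\pi(k)}\Big(A-\frac{\operatorname{tr}A}D\Big)_k\Big].\end{aligned} \tag{17}$$

In particular $K_\pi V=\sqrt p$. Multiplying Eq. (17) on the right by $\sigma V^\dagger K_\pi^\dagger$ gives Eq. (3), which completes the proof of Eq. (6). For example, any number of spin-1/2 atoms in an unknown state can undergo a fixed complete exchange at unit gain with probability $4/25$.

**Identical fermions.** The observables $\Pi^k_x$ require the label $k$ to be physical. For identical fermions it can be an internal tag, such as a transverse vibrational level. Let $c^\dagger_{kxm}$ create an atom with tag $k$, path $x$ and spin projection $m$. The map $|x_1m_1,\dots,x_Nm_N\rangle\mapsto c^\dagger_{1x_1m_1}\cdots c^\dagger_{Nx_Nm_N}|0\rangle$ is unitary onto the sector with one atom per tag. It takes $\Pi^k_xA_k$ to $\sum_{mm'}A_{mm'}c^\dagger_{kxm}c_{kxm'}$. The theorem therefore holds for antisymmetrized states in this sector.

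## 3. Optimality of the success probability

We first bring the two tasks into a common form. We show that every scheme gives a state $\rho$, measurement operators $E_\pi$ with success probabilities $p_\pi$, and Hermitian operators $Z_k$ such that

$$\langle\Pi^k_k\rangle_w=1,\qquad\langle\Pi^k_xZ_k\rangle_w=\gamma\,\delta_{x,\pi(k)}\quad(x\ne k). \tag{18}$$

Here $\|Z_k\|\le1$, and the $Z_k$ commute with each other and with all path projectors. For polarized exchange this is immediate from Eq. (2).

For complete exchange, give each spin a reference system of dimension $D$. Let $\Phi_k$ project onto a maximally entangled state of spin $k$ and its reference, and put $\Phi=\bigotimes_k\Phi_k$. Take

$$\rho=(\mathcal V\otimes\mathrm{id})(\Phi),\qquad E_\pi=(\mathcal K_\pi^\dagger\otimes\mathrm{id})(\Phi),\qquad Z_k=2\Phi_k-1. \tag{19}$$

Then $0\le E_\pi\le1$. By linearity, Eq. (3) remains valid in the presence of the references, so $\operatorname{tr}(E_\pi\rho)=p_\pi$ and $\langle\Pi^k_x\rangle_w=\delta_{xk}$. The operator $\Phi_k-D^{-2}$ has zero partial trace over the spin. It is therefore a sum of products of a traceless spin operator and a reference operator. Its expectation value in $\Phi$ is $1-D^{-2}$, so Eq. (3) gives

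$$\langle\Pi^k_xZ_k\rangle_w=(2D^{-2}-1)\,\delta_{xk}+2g(1-D^{-2})\,\delta_{x,\pi(k)}. \tag{20}$$

This proves Eq. (18).

For Hermitian $O$, the Cauchy–Schwarz inequality and $E^2\le E$ give

$$|\langle O\rangle_w|\le\frac{\sqrt{\operatorname{tr}(E^2\rho)\operatorname{tr}(O^2\rho)}}{p}\le\sqrt{\frac{\operatorname{tr}(O^2\rho)}p}. \tag{21}$$

For family (a), choose $k$ with $\pi(k)\ne k$ and take $O=\Pi^k_k+\Pi^k_{\pi(k)}Z_k$. Then $O^2\le1$ and $\langle O\rangle_w=1+\gamma$. Hence $p_\pi\le(1+\gamma)^{-2}$, as claimed.

**A bound for delayed choice.** For the other families we need a test operator for each $\pi$, with a bound on their mean square that holds in every state. Given a distribution $\mu$ on a family of derangements with $d\ge2$, define

$$\bar T=\sum_\pi\mu_\pi T_\pi,\qquad Y_\pi=T_\pi-\bar T,\qquad C=\sum_\pi\mu_\pi Y_\pi(Y_\pi,\cdot). \tag{22}$$

We call the family *balanced* if $\mu$ can be chosen with two properties:

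1. Each row of $\bar T$ has $q$ entries equal to $1/q$ and all others zero, with the same $q$ for every row.
2. $C=\lambda Q$, where $\lambda>0$ and $Q$ is an orthogonal projector of rank $d-1$.

Taking the trace of $C$ gives

$$\lambda(d-1)=N(1-1/q). \tag{23}$$

Let $\mathcal E$ be the set of positions $(k,x)$ where $\bar T$ is non-zero. It contains no diagonal position. Define

$$O_\pi=\frac1N\sum_k\Pi^k_k+\frac1{\sqrt d}\sum_{(k,x)\in\mathcal E}\Big(\frac1N+\frac{(Y_\pi)_{kx}}\lambda\Big)\Pi^k_xZ_k. \tag{24}$$

**Lemma.** *For a balanced family, $\sum_\pi\mu_\pi O_\pi^2\le1$.*

*Proof.* All the operators in Eq. (24) commute. Consider a joint eigenvector in which atom $k$ is on path $x_k$ and $Z_k=z_k\in[-1,1]$. Let $n$ be the number of atoms with $(k,x_k)\in\mathcal E$, and put $y=n/N$. Let $M$ be the matrix with entry $z_k$ at $(k,x_k)$ for these $n$ atoms, and zeros elsewhere.

At most $N-n$ atoms have $x_k=k$. The eigenvalue of $O_\pi$ is therefore

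$$u+\frac{(Y_\pi,M)}{\lambda\sqrt d},\qquad |u|\le1-y+\frac y{\sqrt d}, \tag{25}$$

where $u$ does not depend on $\pi$. Since $\sum_\pi\mu_\pi Y_\pi=0$, its mean square is

$$u^2+\frac{(M,CM)}{\lambda^2d}=u^2+\frac{\|QM\|^2}{\lambda d}. \tag{26}$$

Every $Y_\pi$ with $\mu_\pi>0$ is supported on $\mathcal E$ and has zero row sums, so the same holds for every matrix in the range of $Q$. Projecting $M$ onto all such matrices subtracts from each row its mean over the $q$ allowed positions. This leaves a squared norm $z_k^2(1-1/q)$ in each of the $n$ rows. Hence, by Eq. (23),

$$\|QM\|^2\le n(1-1/q)=y\lambda(d-1).$$

The mean square (26) is thus at most

$$\Big(1-y+\frac y{\sqrt d}\Big)^2+y\Big(1-\frac1d\Big). \tag{27}$$

This function is convex in $y$ and equals 1 at both $y=0$ and $y=1$. It is therefore at most 1 on $[0,1]$. ∎

Let $\langle\cdot\rangle_{w,\pi}$ denote the weak value for the post-selection $E_\pi$. Apply Eq. (21) to each $O_\pi$, and then use the Cauchy–Schwarz inequality in $\pi$. Because $\rho$ does not depend on $\pi$, the lemma gives

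$$\sum_\pi\mu_\pi\operatorname{Re}\langle O_\pi\rangle_{w,\pi}\le\Big(\sum_\pi\frac{\mu_\pi}{p_\pi}\Big)^{1/2}\Big(\sum_\pi\mu_\pi\operatorname{tr}(O_\pi^2\rho)\Big)^{1/2}\le\Big(\sum_\pi\frac{\mu_\pi}{p_\pi}\Big)^{1/2}. \tag{28}$$

This inequality holds for arbitrary weak values, so it also constrains imperfect exchanges. For an exact exchange and $\mu_\pi>0$, we have $(k,\pi(k))\in\mathcal E$ and $(Y_\pi)_{k,\pi(k)}=1-1/q$ for every $k$. Equations (18) and (23) then give

$$\langle O_\pi\rangle_{w,\pi}=1+\frac\gamma{\sqrt d}\,\big[1+(d-1)\big]=1+\gamma\sqrt d. \tag{29}$$

Hence $\min_\pi p_\pi\le(1+\gamma\sqrt d)^{-2}$ for every balanced family. It remains to show that the families (b)–(d) are balanced.

**Family (b).** The $m$ matrices $T_\pi$ are orthogonal and have squared norm $N$, so $d=m$. The uniform distribution has $q=m$. Its covariance $C$ is $N/m$ times the projector onto the orthogonal complement of $\bar T$ in their span. The family is balanced. This also covers (d) for $N=3$, where there are exactly two derangements.

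**Families (c) and (d), $N\ge4$.** Let $\mu$ be invariant under conjugation by $S_N$. Then all off-diagonal entries of $\bar T$ equal $1/(N-1)$, so $q=N-1$. Each $Y_\pi$ has zero diagonal and zero row and column sums. It therefore lies in $\mathcal S\oplus\mathcal A$, where $\mathcal S$ and $\mathcal A$ are the spaces of symmetric and antisymmetric matrices with these properties.

Under simultaneous permutations of rows and columns, $\mathcal S$ and $\mathcal A$ are the inequivalent irreducible representations $[N-2,2]$ and $[N-2,1,1]$ of $S_N$ [18]. Their dimensions are $N(N-3)/2$ and $(N-1)(N-2)/2$. The symmetric operator $C$ commutes with this action, so by Schur's lemma it equals a scalar $\lambda_{\mathcal S}$ on $\mathcal S$ and a scalar $\lambda_{\mathcal A}$ on $\mathcal A$.

Let $\nu_\pi$ be the number of atoms in the 2-cycles of $\pi$, and let $\bar\nu$ be its mean under $\mu$. The antisymmetric part of $Y_\pi$ has squared norm $(N-\nu_\pi)/2$, and $\|Y_\pi\|^2=N-N/(N-1)$. Taking the trace of $C$ on each space gives

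$$\lambda_{\mathcal A}=\frac{N-\bar\nu}{(N-1)(N-2)},\qquad\lambda_{\mathcal S}=\frac1{N-1}+\frac{\bar\nu}{N(N-3)}. \tag{30}$$

For pairings, the uniform distribution has $\bar\nu=N$, so $\lambda_{\mathcal A}=0$ and $\lambda_{\mathcal S}>0$. The span of the $T_\pi$ is $\mathbb R\bar T\oplus\mathcal S$. The family is balanced, with $d=(N-1)(N-2)/2$.

For all derangements, the two values in Eq. (30) coincide when

$$\bar\nu=\frac{N(N-3)}{N^2-3N+1}. \tag{31}$$

This number lies between 0 and 1. It is attained by mixing the uniform distribution on $N$-cycles, for which $\nu_\pi=0$, with the uniform distribution on cycle type $(2,N-2)$, for which $\nu_\pi\ge2$. The span of the $T_\pi$ is then $\mathbb R\bar T\oplus\mathcal S\oplus\mathcal A$. The family is balanced, with $d=(N-1)(N-2)$.

Finally, a scheme for $S_N$ is in particular a scheme for the derangements, which gives the left inequality in Eq. (7). All permutation matrices have equal row and column sums, and matrices of this kind form a space of dimension $(N-1)^2+1$. Equation (6) then gives the right inequality. This completes the proof of the theorem.

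Equation (7) shows that $p^*(S_N)=[1+O(1/N)]\,(\gamma N)^{-2}$ at fixed gain. Guessing $\pi$ in advance and discarding the wrong guesses would instead cost a factor $1/N!$. If the preparation is told the value of $\pi$, the optimum rises to $(1+\gamma)^{-2}$. The factor $\sqrt d$ in the families (b)–(d) is therefore caused entirely by the delay of the choice.

## 4. Extraction of weak values by ITE

In the ITE method [6,13], a filter $e^{-tO}$ is inserted between the pre- and post-selection. The normalized coincidence rate $R(t)$ is the success probability with the filter divided by that without it. If $e^{-tO}$ has norm greater than 1, it is implemented with a known overall attenuation, which is divided out. We evaluate $R(t)$ exactly for the schemes of Section 2, taking $j=1/2$ and an atom with $\pi(k)\ne k$.

For the position observable $O=\Pi^k_x$, we have $e^{-tO}=1+(e^{-t}-1)\Pi^k_x$. Equation (12) or (17) gives $R(t)=e^{-2t}$ for $x=k$, and $R(t)=1$ otherwise. Hence

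$$\frac{1-\sqrt{R(t)}}{1-e^{-t}}=\delta_{xk}\qquad\text{for every }t>0. \tag{32}$$

A straight-line fit to $e^{-2t}$ over a finite interval underestimates the magnitude of the slope at $t=0$. This is consistent with the values 0.82–0.84, in place of 1, reported in Ref. [13].

For the spin observable take $O=\Pi^k_x\,\mathbf n\cdot\mathbf S^k$. The unit vector $\mathbf n$ is arbitrary for complete exchange and points along $z$ for polarized exchange. Since $O^2=\Pi^k_x/4$,

$$e^{-tO}=1+\big(\cosh\tfrac t2-1\big)\Pi^k_x-2\sinh\tfrac t2\;O. \tag{33}$$

Put $\bar s=\operatorname{tr}(\sigma\,\mathbf n\cdot\mathbf S^k)$ for complete exchange and $\bar s=\epsilon_k/2$ for polarized exchange. Substituting Eq. (33) into Eq. (17) or (12) gives

$$R(t)=\begin{cases}1-4g\bar s\sinh\frac t2+g^2\sinh^2\frac t2,&x=\pi(k),\\ \cosh^2\frac t2,&x=k,\\ 1,&\text{otherwise}.\end{cases} \tag{34}$$

Reversing the axis of the filter changes $t$ into $-t$. Two settings therefore suffice:

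$$\frac{R(-t)-R(t)}{8\sinh(t/2)}=g\,\bar s\,\delta_{x,\pi(k)}\qquad\text{for every }t>0. \tag{35}$$

For complete exchange, three choices of $\mathbf n$ give the whole Bloch vector of spin $k$, amplified by $g$, on the path of atom $\pi(k)$. On path $k$ the response to the spin filter is even in $t$ and independent of the spin state.

For polarized exchange with a single derangement, or with family (b), the post-selection can also be performed without bringing the atoms together. The state (10) lies in the span of $B=2(d+1)$ product states, each consisting of a path configuration together with $|{\Uparrow}\rangle$ or $|{\Downarrow}\rangle$. The filters preserve this span, and each atom has mutually orthogonal states in the $B$ branches.

Label the branches by $\beta=0,\dots,B-1$, and measure atoms $2,\dots,N$ separately in the Fourier basis of their branch states. Outcomes $l_2,\dots,l_N$ leave atom 1 with the original branch amplitudes, multiplied by the known phases $e^{-2\pi i\beta(l_2+\dots+l_N)/B}$. We correct these phases and project atom 1 onto the state with the normalized amplitudes of Eq. (11). Summed over the outcomes, this reproduces the original post-selection on the span, and each accepted record corresponds to a product state of the atoms. Das and Pati asked whether the exchange is possible with an unentangled post-selection [11]. It is possible, and at the optimal rate.

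## 5. Conclusion

We have extended the Cheshire cat spin exchange from one component of two spins to all components of $N$ spins in an unknown state, with the permutation chosen after the weak measurement. The success probability $(1+\gamma\sqrt d)^{-2}$ is attainable for every family of permutations. It is optimal for a fixed exchange, for disjoint derangements, for all pairings and for all derangements. In particular, the optimal probability of a fixed exchange does not decrease with the number of atoms, and the weak values can be read from finite-strength filters without a fitting bias.

As in the earlier schemes, the separation concerns the first-order response to one-atom probes. We do not prescribe joint weak values of several atoms, and Eq. (34) shows a second-order response on the atom's own path. For the full family $S_N$, Eq. (7) fixes the optimum only up to a factor $1+O(1/N)$, and its exact value remains open. Equation (28) involves only measurable weak values and counting rates, so it can serve as a benchmark for experiments on many-particle Cheshire cats.

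## References

[1] Aharonov Y, Popescu S, Rohrlich D, Skrzypczyk P 2013 *New J. Phys.* **15** 113015

[2] Aharonov Y, Albert D Z, Vaidman L 1988 *Phys. Rev. Lett.* **60** 1351

[3] Denkmayr T, et al. 2014 *Nat. Commun.* **5** 4492

[4] Kim Y, et al. 2020 arXiv:2004.07451

[5] Hance J R, Ji M, Hofmann H F 2023 *New J. Phys.* **25** 113028

[6] Liu Z H, et al. 2020 *Nat. Commun.* **11** 3006

[7] Guryanova Y, Brunner N, Popescu S 2012 arXiv:1203.4215

[8] Ghoshal A, Sau S, Das D, Sen U 2022 arXiv:2203.00254

[9] Das D, Sen U 2020 arXiv:2001.00669

[10] Wagner R, et al. 2023 *Sci. Rep.* **13** 3865

[11] Das D, Pati A K 2020 *New J. Phys.* **22** 063032; arXiv:1904.07707

[12] Zhou J, Kwek L C, Chen J L 2023 arXiv:2303.17081

[13] Pan Z, Tan N, Gao C, Yao Z, Wang X 2025 *Spin exchange of two spin-1/2 atoms*, arXiv preprint (October 2025)

[14] Pang S, Dressel J, Brun T A 2014 *Phys. Rev. Lett.* **113** 030401

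[15] Cohen R, Elitzur A C, Cohen E 2026 arXiv:2607.01491

[16] Childs A M, Wiebe N 2012 *Quantum Inf. Comput.* **12** 901

[17] Kiefer J, Wolfowitz J 1960 *Can. J. Math.* **12** 363

[18] Fulton W, Harris J 1991 *Representation Theory: A First Course* (New York: Springer), Lectures 3 and 4
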